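\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\tilde}{\widetilde}
\newcommand{\cyl}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title[The large moduli limit by re-rooting]{The large moduli limit of the toric one-point function, by re-rooting at the maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

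\begin{abstract}
We give a short proof of Baverez's asymptotic formula for the one-point function of Liouville theory on a torus of modulus $\tau$, as $\Im\tau\to\infty$. Viewing the radial part of the field from its maximum turns the toric one-point function and the spherical three-point function into two versions of the same integral, and the result follows by dominated convergence. The limit is uniform in $\Re\tau$. We also correct the numerical constant of the original statement; the corrected value is the one predicted by the modular bootstrap.
\end{abstract}
\maketitle

\section{Introduction}

Liouville conformal field theory can be defined by a path integral, which was constructed on the sphere in \cite{DKRV1} and on the torus in \cite{DRV}. It can also be described by the conformal bootstrap, which builds every correlation function from the three-point function on the sphere. The latter is given by the DOZZ formula, proved in \cite{KRV}.

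Baverez \cite{Bav} compared the two descriptions on a long torus. He showed that the one-point function carries a factor $(\Im\tau)^{-3/2}$ whose coefficient is a second derivative of the DOZZ formula. The full bootstrap formula was later proved by Guillarmou, Kupiainen, Rhodes and Vargas \cite{GKRV}. The first argument rests on the renormalisation of critical insertions \cite{DKRV2}, and the second on Segal's axioms and the spectral resolution of the Liouville Hamiltonian. Here we deduce the asymptotic formula from the DOZZ formula using only basic properties of Gaussian multiplicative chaos (GMC) and two classical descriptions of a Brownian path seen from its maximum.

\subsection{Path integral}\label{subsec:path}

Throughout, we fix $\gamma\in(0,2)$, $\mu>0$, $Q=\frac\gamma2+\frac2\gamma$ and $\alpha\in(0,Q)$. Points of the cylinder $\cyl=\C/2\pi i\Z$ are written $z=s+i\theta$. For $\tau$ in the upper half-plane, we set
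\[t:=\pi\Im\tau,\qquad\omega:=-2\pi i\tau,\]
so that $\T_\tau:=\cyl/\omega\Z$ is a torus of modulus $\tau$ and of length $\Re\omega=2t$. Let
\[H(z):=-\log\big|1-e^{-|s|+i\theta}\big|,\qquad H_\tau(z):=\sum_{n\in\Z}H(z+n\omega).\]
The \emph{lateral fields} $Y$ and $Y_\tau$ are the stationary centred Gaussian fields on $\cyl$ with covariances $H(z-z')$ and $H_\tau(z-z')$. Let $N$ and $N_\tau$ be their GMC measures with parameter $\gamma$, normalised to have mean $ds\,d\theta$. Adding an insertion at $0$ and integrating over the angle gives two random measures on $\R$,
\[\nu(f):=\int_\cyl f(s)e^{\gamma\alpha H(z)}N(dz),\qquad\nu_\tau(f):=\int_\cyl f(s)e^{\gamma\alpha H_\tau(z)}N_\tau(dz).\]
The second one is $2t$-periodic.

Independently of these, let $B$ be a standard two-sided Brownian motion, and let $B^t$ be a Brownian bridge from $0$ to $0$ of duration $2t$, extended periodically to $\R$. Put
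\[\tilde Z_\tau:=\int_{(-t,t]}e^{\gamma B^t_s}\nu_\tau(ds),\qquad Z_\eps:=\int_\R e^{\gamma(B_s-\eps|s|)}\nu(ds),\]
and write $r_\eps:=(\alpha-2\eps)/\gamma$ and $K(r):=2\gamma^{-1}\mu^{-r}\Gamma(r)$. The toric one-point function is
\begin{equation}\label{eq:torus}
\langle V_\alpha(0)\rangle_\tau=K(r_0)\,(\Im\tau)^{-1/2}|\eta(\tau)|^{-2}\,\E\big[\tilde Z_\tau^{-r_0}\big],
\end{equation}
where $\eta$ is Dedekind's function. On the sphere, \cite[Theorem 2.4]{KRV} gives
\begin{equation}\label{eq:sphere}
C_\gamma(Q-\eps,\alpha,Q-\eps)=K(r_\eps)\,\E\big[Z_\eps^{-r_\eps}\big],\qquad0<\eps<\alpha/2,
\end{equation}
where $C_\gamma$ is the DOZZ formula (Appendix \ref{app:dozz}). Section \ref{subsec:derivation} matches these expressions with the notation of \cite{Bav} and \cite{KRV}.

\subsection{Conformal bootstrap}\label{subsec:bootstrap}

With $q=e^{2\pi i\tau}$, the modular bootstrap \cite{HJS}, in the normalisation of \cite[Section 1.2]{Bav}, expresses the one-point function as
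\[\frac{1}{2|\eta(\tau)|^{2}}\int_\R C_\gamma(Q-iP,\alpha,Q+iP)\,|q|^{P^2/2}\,|\mathcal H_P(q)|^2\,dP,\]
where the conformal block $\mathcal H_P(q)$ tends to $1$ as $q\to0$. We have $|q|^{P^2/2}=e^{-tP^2}$, and the structure constant behaves like $P^2\partial^2_{\alpha_1\alpha_3}C_\gamma(Q,\alpha,Q)$ near $P=0$. One therefore expects this derivative to appear with the factor
\begin{equation}\label{eq:prediction}
\frac12\int_\R P^2e^{-tP^2}dP=\frac{\sqrt\pi}{4}\,t^{-3/2}.
\end{equation}
This computation is only a motivation and is not used below.

\subsection{Main result and outline}

\begin{theorem}\label{thm:result}
Let $\alpha\in(0,Q)$. As $t=\pi\Im\tau\to\infty$, uniformly in $\Re\tau$,
\begin{equation}\label{eq:result}
\langle V_\alpha(0)\rangle_\tau\sim\frac{\sqrt\pi}{4}\,|\eta(\tau)|^{-2}\,t^{-3/2}\,\partial^2_{\alpha_1\alpha_3}C_\gamma(Q,\alpha,Q).
\end{equation}
\end{theorem}

The case $\tau=it/\pi$ is \cite[Theorem 1.1]{Bav}, and the case of general $\tau$ is \cite[Corollary 1.2]{Bav}, with the following correction.

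\begin{remark}\label{rem:constant}
The constant printed in \cite[Theorem 1.1]{Bav} is $\frac{3}{4\sqrt\pi}$, which is $\frac3\pi$ times the correct one. The difference comes from Lemma 3.2 of that paper, according to which $\P(\sup_{[-1,1]}B<x\mid B_1=B_{-1})\sim\frac3\pi x^2$ as $x\to0$. The conditioned path, read from $0$ to $1$ and then from $-1$ to $0$, is a Brownian bridge of duration $2$. By the reflection principle, this probability equals $1-e^{-x^2}\sim x^2$. With this value, the computation in \cite{Bav} also gives $\frac{\sqrt\pi}4$, in exact agreement with \eqref{eq:prediction}.
\end{remark}

\subsection{Steps of the proof}

Let $W$ be a standard two-sided Brownian motion in $\R^3$, independent of the lateral fields, and let $e_1=(1,0,0)$. Define
\begin{equation}\label{eq:R}
\tilde R^t_s:=\Big|W_s-s\,\frac{W_t-W_{-t}}{2t}\Big|\quad(|s|\le t),\qquad R^\eps_s:=|W_s+s\,\eps e_1|\quad(s\in\R).
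\end{equation}
Both processes have the form $|W_s+sv|$ for a small vector $v$, which allows us to treat the torus and the sphere together. Write $\nu^u$ and $\nu_\tau^u$ for the images of $\nu$ and $\nu_\tau$ under $s\mapsto s+u$, and set
\begin{align*}
\tilde I_\tau&:=\int_{-t}^t\E\bigg[e^{-\alpha\tilde R^t_u}\Big(\int_{(-t,t]}e^{-\gamma\tilde R^t_s}\,\nu_\tau^u(ds)\Big)^{-r_0}\bigg]du,\\
I_\eps&:=\int_\R\E\bigg[e^{-\alpha R^\eps_u}\Big(\int_\R e^{-\gamma R^\eps_s}\,\nu^u(ds)\Big)^{-r_\eps}\bigg]du\qquad(0\le\eps<\alpha/2).
\end{align*}
The first step is a pair of exact identities, which contain the rates and the constants. The second is a continuity statement at $v=0$.

\begin{proposition}\label{prop:identities}
For all $\tau$ and all $\eps\in(0,\alpha/2)$,
\[\E\big[\tilde Z_\tau^{-r_0}\big]=\frac{\tilde I_\tau}{2t},\qquad\E\big[Z_\eps^{-r_\eps}\big]=2\eps^2I_\eps.\]
\end{proposition}

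\begin{proposition}\label{prop:limit}
We have $0<I_0<\infty$. Moreover, $I_\eps\to I_0$ as $\eps\to0$, and $\tilde I_\tau\to I_0$ as $\Im\tau\to\infty$, uniformly in $\Re\tau$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:result}]
By \eqref{eq:derivative}, \eqref{eq:sphere} and the two propositions,
\[\partial^2_{\alpha_1\alpha_3}C_\gamma(Q,\alpha,Q)=\lim_{\eps\to0}\frac{C_\gamma(Q-\eps,\alpha,Q-\eps)}{\eps^2}=2K(r_0)I_0.\]
By \eqref{eq:torus} and the two propositions,
\[|\eta(\tau)|^2\,t^{3/2}\,\langle V_\alpha(0)\rangle_\tau=\frac{\sqrt\pi}{2}K(r_0)\tilde I_\tau\longrightarrow\frac{\sqrt\pi}{2}K(r_0)I_0.\]
Comparing the two lines gives \eqref{eq:result}.
\end{proof}

Several ingredients are borrowed. The radial/lateral decomposition is that of \cite{DMS,DKRV2}. From \cite{Bav} we keep the idea of comparing the torus with the limit $\eps\to0$ on the sphere, and the treatment of the lateral field by periodisation and Kahane's inequality. The Brownian identity behind the first formula of Proposition \ref{prop:identities} is due to Vervaat \cite{Ve} and Biane \cite{Bi}. The one behind the second is due to Ang, Holden and Sun \cite[Section 2.3]{AHS}, and we include a proof. Related Bessel representations of limiting constants appear in the work of Baverez and Wong on fusion \cite{BW}.

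Our contribution is to use the two identities side by side. This removes from the proof of \cite{Bav} the truncated three-point function, the appeal to the main theorem of \cite{DKRV2}, the conditioning below a barrier, the change of measure between conditioned processes, and the exchange of limits needed to lift the barrier.

Section \ref{sec:background} collects the standard facts that we use, and Section \ref{sec:proofs} proves the two propositions.

\section{Background}\label{sec:background}

Constants $C$ depend only on $\gamma$, $\alpha$ and their subscripts, and may change from line to line. In all estimates we assume $t\ge2$.

\subsection{Gaussian Free Field}\label{subsec:gff}

The Gaussian free field (GFF) on $\cyl$ with zero mean on the circle $\{s=0\}$ is $B_s+Y(z)$. On $\T_\tau$, with the same normalisation, it is $B^t_s+Y_\tau(z)$. Indeed, the expansion $H=\sum_{k\ge1}k^{-1}e^{-k|s|}\cos k\theta$ gives $-\Delta H=2\pi\delta_0-\delta(s)$. If $g$ is the $2t$-periodic function equal to $\frac{s^2}{4t}-\frac{|s|}2$ on $[-t,t]$, then $-\Delta(H_\tau+g)=2\pi\delta_0-\frac1{2t}$ on $\T_\tau$. So $H_\tau+g$ is Green's function up to a constant, and $-2g(s-s')$ is the variance of $B^t_s-B^t_{s'}$.

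From its definition, $H\ge-\log2$ everywhere and $|H(z)|\le Ce^{-|s|}$ for $|s|\ge1$. Summing over $n\neq0$ yields
\begin{equation}\label{eq:green}
|H_\tau(z)-H(z)|\le Ce^{-t}\qquad\text{for }|s|\le t.
\end{equation}

\subsection{Gaussian Multiplicative Chaos}

We use three standard facts.
\begin{itemize}
\item The $N$-mass of a non-empty open set has finite negative moments of all orders \cite[Section 2]{RV}.
\item Since $\alpha<Q$, the measures $\nu$ and $\nu_\tau$ are a.s.\ locally finite \cite[Section 3]{DKRV1}.
\item (Kahane's inequality.) Let $N_1,N_2$ be the GMC measures of two log-correlated fields whose covariances differ by at most $\delta$ on a compact set. For $f\ge0$ supported in that set and $p>0$,
\begin{equation}\label{eq:kahane}
\E[N_1(f)^{-p}]\le e^{\gamma^2p(p+1)\delta/2}\,\E[N_2(f)^{-p}].
\end{equation}
This is \cite[Theorem 2.1]{RV}, applied after adding an independent $\mathcal N(0,\delta)$ variable to the second field.
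\end{itemize}

\begin{lemma}\label{lem:lateral}
Let $\nu_*$ be $\nu$ (respectively $\nu_\tau$), let $p>0$ and let $f\ge0$ be measurable.
\begin{enumerate}
\item[(i)] $\E[\nu_*(J)^{-p}]\le C_p$ for every interval $J$ of length $1$.
\item[(ii)] If $f$ vanishes on $(-1,1)$ (respectively on $(-1,1)+2t\Z$), then $\E[\nu_*(f)]\le C\int_\R f$.
\item[(iii)] If $f$ is supported in $[-t/2,t/2]$, then $\E[\nu_\tau(f)^{-p}]$ and $\E[\nu(f)^{-p}]$ differ by a factor of at most $\exp(C_pe^{-t})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:green} and periodicity, $H$ and $H_\tau$ are bounded below by $-C$. Stationarity then reduces (i) to the negative moments of $N((0,1)\times\S^1)$ and $N_\tau((0,1)\times\S^1)$. The former are finite, and they control the latter by \eqref{eq:green} and \eqref{eq:kahane}. In (ii), the relevant kernel is at most $C$ wherever $f\ne0$, and the chaos has mean $ds\,d\theta$. In (iii), \eqref{eq:green} compares both the weights and the covariances on $[-t/2,t/2]\times\S^1$, so \eqref{eq:kahane} applies.
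\end{proof}

\subsection{Derivation of the correlation functions}\label{subsec:derivation}

Since $B^t_0=0$, the insertion at $0$ shifts the toric GFF by $\alpha H_\tau$. The path integral thus becomes
\[2(\Im\tau)^{-1/2}|\eta(\tau)|^{-2}\int_\R e^{\alpha c}\,\E\big[\exp(-\mu e^{\gamma c}\tilde Z_\tau)\big]dc,\]
and integrating over the zero mode $c$ gives \eqref{eq:torus}. For $\tau=it/\pi$, our $\tilde Z_\tau$ is the variable $\tilde Z_t$ analysed in \cite[Section 3.2]{Bav}: there as here, only the lateral field is Wick ordered. One may instead renormalise the chaos and the insertion by powers of the cutoff radius. This multiplies \eqref{eq:torus} by $e^{\alpha(\alpha-\gamma)w/2}$ with $w=\sum_{n\ne0}H(n\omega)=O(e^{-t})$, and does not affect the theorem.

In \cite[Section 2]{KRV}, the structure constant $C_\gamma(\lambda,\alpha,\lambda)$ with $\lambda=Q-\eps$ is $K(r_\eps)$ times the moment of order $-r_\eps$ of
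\[\int_\C\frac{\max(1,|x|)^{\gamma(2\lambda+\alpha)}}{|x|^{\gamma\lambda}|x-1|^{\gamma\alpha}}\,M_\gamma(d^2x),\]
where $M_\gamma$ is the chaos of the GFF with mean $\max(1,|x|)^{-4}d^2x$. Under $x=e^{-z}$, the measure becomes $e^{\gamma(B_s-Q|s|)}N(dz)$ and the integrand becomes $e^{\gamma\lambda|s|+\gamma\alpha H(z)}$. The integral is therefore $Z_\eps$, which gives \eqref{eq:sphere}.

\subsection{Brownian paths seen from their maximum}

We use the following classical results.
\begin{enumerate}
\item[(V)] \cite{Ve,Bi}. Let $R$ be a Brownian excursion of duration $2t$, that is, the norm of a Brownian bridge from $0$ to $0$ in $\R^3$ \cite[Chapter XII, Theorem 4.2]{RY}. Extend it periodically, and let $U$ be independent and uniform over a period. Then $(R_U-R_{U+s})_{s\in\R}$ has the law of $B^t$.
\item[(W)] \cite{Wi,RP}. Let $\eps>0$ and $D_s=B_s-\eps s$ for $s\ge0$. The maximum of $D$ has an exponential law and is attained at a unique time $T_+$. The process $(D_{T_+}-D_{T_++s})_{s\ge0}$ is independent of $(T_+,(D_s)_{s\le T_+})$ and has the law of $(R^\eps_s)_{s\ge0}$.
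\end{enumerate}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:identities}}

We begin with the analogue of (V) on the line, which is a form of the identity of \cite{AHS}.

\begin{lemma}\label{lem:reroot}
Let $\eps>0$ and $D_s=B_s-\eps|s|$ for $s\in\R$. For every measurable $F\ge0$ on $C(\R)$,
\[\E[F(D)]=2\eps^2\int_\R\E\big[e^{-2\eps R^\eps_u}\,F(R^\eps_u-R^\eps_{u+\cdot})\big]du.\]
\end{lemma}

\begin{proof}
Let $T$ be the a.s.\ unique time at which $D$ is maximal, and set $U=-T$ and $\rho_s=D_T-D_{T+s}$. Then $D=\rho_U-\rho_{U+\cdot}$ and $D_T=\rho_U$. It is therefore enough to show that the image $\Lambda$ of the measure $e^{2\eps D_T}\P$ under $(U,\rho)$ equals $2\eps^2du\otimes\mathrm{Law}(R^\eps)$.

\emph{Product form.} Consider $\phi=c+D$ under the measure $e^{-2\eps c}dc\otimes\P$. The transition density $p_s$ of Brownian motion with drift $-\eps$ satisfies $e^{-2\eps x}p_s(x,y)=e^{-2\eps y}p_s(y,x)$. Hence, for any $s_0<\dots<s_n$, the vector $(\phi_{s_i})$ has density $e^{-2\eps x_0}\prod_{i=1}^np_{s_i-s_{i-1}}(x_{i-1},x_i)$, so $\phi$ is stationary. Since
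\[2\eps\int_\R\mathbf 1_{\{c+D_T>0\}}\,e^{-2\eps c}dc=e^{2\eps D_T},\]
$\Lambda$ is $2\eps$ times the law of $(U,\rho)$ on the event $\{\max\phi>0\}$. A time shift of $\phi$ preserves this event and $\rho$, and translates $U$. Thus $\Lambda$ is invariant under translations of $U$. It is finite on $\{|U|\le1\}$, where $D_T\le\max_{[-1,1]}B$. Consequently $\Lambda=\kappa\,du\otimes\Pi$ for a constant $\kappa\in(0,\infty)$ and a probability measure $\Pi$.

\emph{The law $\Pi$.} We may compute it on the event $\{0<T\le1\}$, where $T=T_+$. This event, and on it the weight $e^{2\eps D_T}$ and the path $(\rho_s)_{s\le0}$, are determined by $(T_+,(D_s)_{-\infty<s\le T_+})$. By (W), under $\Pi$ the right half of $\rho$ is independent of the left half and has the law of $(R^\eps_s)_{s\ge0}$. The symmetry $s\mapsto-s$ gives the law of the left half, so $\Pi=\mathrm{Law}(R^\eps)$.

\emph{The constant $\kappa$.} The measure $e^{-2\eps\rho_U}\Lambda$ has mass $1$, and the Green function of $(W_u+u\eps e_1)_{u\ge0}$ is $e^{\eps x_1-\eps|x|}/(2\pi|x|)$. Therefore
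\[\frac1\kappa=\int_\R\E\big[e^{-2\eps R^\eps_u}\big]du=2\int_{\R^3}\frac{e^{\eps x_1-3\eps|x|}}{2\pi|x|}dx=\frac4\eps\int_0^\infty e^{-3\eps y}\sinh(\eps y)\,dy=\frac1{2\eps^2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:identities}]
The increments of $W$ on $[0,t]$, followed by those on $[-t,0]$, form a Brownian motion of duration $2t$ ending at $W_t-W_{-t}$. Hence the periodic extension of $\tilde R^t$ is an excursion as in (V). Substituting $\tilde R^t_u-\tilde R^t_{u+\cdot}$ for $B^t$ turns $\tilde Z_\tau$ into
\[e^{\gamma\tilde R^t_u}\int_{(-t,t]}e^{-\gamma\tilde R^t_{u+s}}\nu_\tau(ds)=e^{\gamma\tilde R^t_u}\int_{(-t,t]}e^{-\gamma\tilde R^t_s}\nu^u_\tau(ds),\]
by periodicity. Raise this to the power $-r_0=-\alpha/\gamma$, take expectations and average over $u\in[-t,t]$. By (V), applied conditionally on $\nu_\tau$, this gives the first identity.

For the second, apply Lemma \ref{lem:reroot} conditionally on $\nu$, with $F(D)=(\int e^{\gamma D}d\nu)^{-r_\eps}$. The same substitution produces a factor $e^{-\gamma r_\eps R^\eps_u}$, and $\gamma r_\eps+2\eps=\alpha$.
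\end{proof}

\subsection{Proof of Proposition \ref{prop:limit}}

We use one notation for both surfaces. Let $R_s=|W_s+sv|$, where
\[
\begin{array}{lllll}
\text{on the torus:}&t=\pi\Im\tau\ge2,&v=-\frac{W_t-W_{-t}}{2t},&r=r_0,&\nu_*=\nu_\tau;\\[4pt]
\text{on the sphere:}&t=\infty,&v=\eps e_1,&r=r_\eps,&\nu_*=\nu,
\end{array}
\]
with $0\le\eps\le\alpha/4$. In particular $r\in[r_0/2,r_0]$. For $1\le L\le t$ and $|u|\le t$, put
\[A_L(u):=\int_{(-L,L]}e^{-\gamma R_s}\nu_*^u(ds),\qquad\Phi_L(u):=\E\big[e^{-\alpha R_u}A_L(u)^{-r}\big].\]
Both $\tilde I_\tau$ and $I_\eps$ take the form $\int_{-t}^t\Phi_t(u)du$. A superscript $0$ refers to the sphere with $\eps=0$. We pass to the limit along an arbitrary sequence of tori with $t\to\infty$, or of spheres with $\eps\to0$; this gives the uniformity in $\Re\tau$. In both cases $r\to r_0$ and $v\to0$ a.s.

\subsubsection{Domination}
For $|s|\le t$, the vector $W_s+sv$ is Gaussian with covariance $(|s|-\frac{s^2}{2t})\mathrm{Id}\ge\frac{|s|}2\mathrm{Id}$. Its density is thus at most $C|s|^{-3/2}$, and for every $a>0$,
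\begin{equation}\label{eq:decay}
\E\big[e^{-aR_s}\big]\le C_a(1+|s|)^{-3/2}.
\end{equation}
Next,
\[A_L(u)\ge\exp\Big(-\gamma\max_{[0,1]}|W|-\gamma|v|\Big)\,\nu_*\big((-u,1-u]\big).\]
The two factors are independent, and $v$ is either deterministic and bounded, or centred Gaussian with covariance $\frac1{2t}\mathrm{Id}$. Lemma \ref{lem:lateral}(i) then gives, for every $p>0$,
\begin{equation}\label{eq:negative}
\E\big[A_L(u)^{-p}\big]\le C_p.
\end{equation}
By Jensen's inequality, $C_p$ can be taken bounded for bounded $p$. H\"older's inequality now yields the integrable bound
\begin{equation}\label{eq:domination}
\Phi_t(u)\le\E\big[e^{-4\alpha R_u/3}\big]^{3/4}\,\E\big[A_t(u)^{-4r}\big]^{1/4}\le C(1+|u|)^{-9/8}.
\end{equation}
In particular $I_0<\infty$. By dominated convergence, it remains to prove that $\Phi_t(u)\to\Phi^0_\infty(u)>0$ for each $u$. We fix $u$ and drop it from the notation.

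\subsubsection{Pointwise convergence}
Let $L$ be finite, with $|u|+1\le L\le t$. A point $s$ with $L\le|s|\le t$ is at distance at least $1$ from $u$ and, on the torus, from $u+2t\Z$. By Lemma \ref{lem:lateral}(ii), applied conditionally on $W$, and by \eqref{eq:decay},
\[\E[A_t-A_L]\le C\int_L^\infty s^{-3/2}ds\le CL^{-1/2}.\]
Since $\nu$ is locally finite, this shows that $A^0_\infty<\infty$ a.s., so $\Phi^0_\infty>0$. For $x>0$ and $y\ge0$, we have
\[x^{-r}-(x+y)^{-r}\le x^{-r}\min(1,ry/x)\le\sqrt r\,x^{-r-1/2}y^{1/2}.\]
The Cauchy--Schwarz inequality and \eqref{eq:negative} therefore give
\begin{equation}\label{eq:truncation}
0\le\Phi_L-\Phi_t\le\sqrt r\;\E\big[A_L^{-2r-1}\big]^{1/2}\,\E[A_t-A_L]^{1/2}\le CL^{-1/4}.
\end{equation}

We claim that $\Phi_L\to\Phi^0_L$ for fixed $L$. On the torus, once $t\ge4L$, Lemma \ref{lem:lateral}(iii) applies conditionally on $W$. It allows us to replace $\nu_\tau$ by $\nu$ in $\Phi_L$, at the cost of a factor tending to $1$. So in both cases we may assume $\nu_*=\nu$, and the proof of \eqref{eq:negative} is unchanged. Since $|R_s-R^0_s|\le L|v|$ on $[-L,L]$, we then have
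\[e^{-\gamma L|v|}A^0_L\le A_L\le e^{\gamma L|v|}A^0_L.\]
Hence $e^{-\alpha R_u}A_L^{-r}\to e^{-\alpha R^0_u}(A^0_L)^{-r_0}$ a.s. These variables are bounded in $L^2(\P)$ by \eqref{eq:negative}, so their expectations converge, which proves the claim.

The bound \eqref{eq:truncation} holds along the sequence and also at $\eps=0$. Together with the claim, it gives $\limsup|\Phi_t-\Phi^0_\infty|\le CL^{-1/4}$. Letting $L\to\infty$ completes the proof.\qed

\appendix
\section{The DOZZ formula}\label{app:dozz}

Let $\Upsilon=\Upsilon_{\gamma/2}$ be Zamolodchikov's function. It is entire, has no zero in $(0,Q)$, and vanishes at $Q$ \cite[Section 1.2]{KRV}. With $\bar\alpha=\alpha_1+\alpha_2+\alpha_3$,
\[C_\gamma(\alpha_1,\alpha_2,\alpha_3)=\bigg(\pi\mu\Big(\frac\gamma2\Big)^{2-\frac{\gamma^2}2}\frac{\Gamma(\frac{\gamma^2}4)}{\Gamma(1-\frac{\gamma^2}4)}\bigg)^{\frac{2Q-\bar\alpha}\gamma}\frac{\Upsilon'(0)}{\Upsilon(\frac{\bar\alpha}2-Q)}\prod_{j=1}^3\frac{\Upsilon(\alpha_j)}{\Upsilon(\frac{\bar\alpha}2-\alpha_j)}.\]
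At $(Q,\alpha,Q)$, each argument of $\Upsilon$ in the denominator equals $\frac\alpha2$ or $Q-\frac\alpha2$, so the denominator does not vanish. It follows that $C_\gamma(\alpha_1,\alpha,\alpha_3)=(\alpha_1-Q)(\alpha_3-Q)h(\alpha_1,\alpha_3)$ with $h$ holomorphic near $(Q,Q)$, and
\begin{equation}\label{eq:derivative}
\lim_{\eps\to0}\frac{C_\gamma(Q-\eps,\alpha,Q-\eps)}{\eps^2}=h(Q,Q)=\partial^2_{\alpha_1\alpha_3}C_\gamma(Q,\alpha,Q).
\end{equation}

\end{document}
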